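\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Compact lcK manifolds of non-positive curvature]{Compact lcK manifolds of non-positive curvature are Vaisman or Oeljeklaus--Toma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact, strictly locally conformally K\"ahler manifold whose local K\"ahler metrics are real-analytic and have non-positive holomorphic bisectional curvature is either conformally Vaisman or finitely covered by an Oeljeklaus--Toma manifold with one complex place. Conversely, all Vaisman manifolds and all these Oeljeklaus--Toma manifolds carry such metrics.
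\end{abstract}
\bigskip

{\it Gauduchon, Moroianu and Ornea showed in \cite{GMO} that a transitive compact group of symmetries forces a strictly lcK metric to be Vaisman. Theorem \ref{main} assumes no symmetry, and characterizes the two classical families of lcK manifolds by a sign condition on the curvature. It is the lcK counterpart of the structure theorem for compact K\"ahler manifolds of non-positive bisectional curvature, conjectured by Yau and proved by Wu and Zheng \cite{WZ} for real-analytic metrics, then by G. Liu \cite{Liu} in general. Those results do not apply here, since the K\"ahler metric is incomplete and has no compact quotient. The opposite sign is studied by J. Li in \cite{Li}. Oeljeklaus--Toma manifolds have been characterized among lcK solvmanifolds by Kanda \cite{Kan}, and lcK manifolds with reducible K\"ahler covering were determined in \cite{MMP} when the non-flat factor is a curve. Like Wu and Zheng, we need real-analyticity; the smooth case is not settled here.}
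\bigskip

Let $(M,g,J)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$. It is {\it locally conformally K\"ahler} (lcK) if its fundamental form satisfies $d\omega_g=\theta\wedge\omega_g$ for a closed $1$-form $\theta$, the {\it Lee form}. We call it {\it strictly} lcK if $\theta$ is not exact, and {\it Vaisman} if $\theta$ is parallel and non-zero. On the universal covering $\tM$, write $\theta=-d\rho_0$. Then $\omega:=e^{\rho_0}\omega_g$ is K\"ahler, and the deck group $\pi$ acts by homotheties:
\[
\gamma^*\omega=\chi(\gamma)\,\omega,\qquad \rho_0\circ\gamma=\rho_0+\log\chi(\gamma).
\]
In the strict case, the character $\chi:\pi\to\R_{>0}$ is non-trivial. We refer to $(\tM,\omega)$ as the {\it K\"ahler covering}. Norms, gradients, the connection $\nabla$ and the curvature $R$ are always those of $\omega$.
\smallskip

Let $F$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$, $s\geq1$, and exactly one pair $\tau,\bar\tau$ of non-real ones. Let $U_F$ be its group of totally positive units and $\HH$ the upper half-plane. The affine group $F\rtimes U_F$ acts on $\C\times\HH^s$ through $(\tau,\sigma_1,\dots,\sigma_s)$. The quotients by $\mathcal O_F\rtimes U$, with $U$ of finite index in $U_F$, are the {\it Oeljeklaus--Toma manifolds} with one complex place \cite{OT}. A manifold is {\it of OT type} if it is the quotient of $\C\times\HH^s$ by a subgroup of $F\rtimes U_F$ which acts freely and contains such a group with finite index.

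\begin{thm}\label{main}
Let $(M,g,J)$ be a compact strictly lcK manifold whose K\"ahler covering is real-analytic and has non-positive holomorphic bisectional curvature. Then one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is conformal to a Vaisman metric;
\item[(ii)] $(M,J)$ is of OT type, and $\omega$ is the product of a flat metric on $\C$ with a metric on $\HH^s$ which is invariant under real translations.
\end{enumerate}
Conversely, every compact complex manifold which admits a Vaisman metric or is of OT type carries a strictly lcK metric with these properties.
\end{thm}

A metric induced by a holomorphic immersion into a Hilbert space is real-analytic \cite{Cal}, and its bisectional curvature is non-positive by the Gauss equation. Immersions of this kind were considered for lcK manifolds in \cite{AZ}. We thus obtain:

\begin{cor}
If the K\"ahler covering of a compact strictly lcK manifold admits a holomorphic isometric immersion into a Hilbert space, of finite or infinite dimension, then the manifold is conformally Vaisman or of OT type.
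\end{cor}

The proof relies on several known facts, which we collect first. We put $d^cf=-df\circ J$, abbreviate {\it plurisubharmonic} to psh, and write $c,C,\varepsilon$ for positive constants whose value may change.
\smallskip

Assume that the bisectional curvature is non-positive, and let $\kappa\geq0$ be the opposite of the Ricci form. If $v_1,\dots,v_k$ are holomorphic sections of the pull-back of $T^{1,0}\tM$ by a holomorphic map, then
\begin{equation}\label{psh}
\log|v_1\wedge\dots\wedge v_k|^2\quad\text{is psh, or identically }-\infty .
\end{equation}
If the $v_j$ are vector fields, independent at a point, the Laplacian of this function at that point is at least a positive multiple of the trace of $\kappa$ on their span. For a holomorphic vector field $\zeta$, we have $dd^c|\zeta|^2(Y,JY)\geq c\,|\nabla_Y\zeta|^2$. Finally, $\ker\kappa$ is the {\it nullity} $\{v:R(v,\cdot)=0\}$. Indeed, if $\kappa(v,\bar v)=0$, then $v$ is a null vector of each of the semi-definite Hermitian forms $R(\cdot,\bar\cdot,w,\bar w)$, and we polarize in $w$.
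\smallskip

A local parallel section of a real-analytic connection on a simply connected manifold extends globally \cite[II.10]{KN}. This applies to parallel vector fields. It also applies to solutions of $\nabla E={\rm Id}$, for which $(E,1)$ is a parallel section of a connection on $T\tM\oplus\R$.
\smallskip

We need two results of pluripotential theory. Let $\mathcal D\subset\C^n\times\C^s$ be pseudoconvex, with fibres over $\C^n$ of the form $\R^s+i\Omega_x$, where $\Omega_x$ is convex, and let $\ell$ be a linear form on $\R^s$. By Kiselman's minimum principle \cite{Kis}, the function $-\sup_{\Omega_x}\ell$ is psh or identically $-\infty$ on the projection of $\mathcal D$. By Skoda's theorem \cite{Sko}, if $u\not\equiv-\infty$ is psh, then every point has a neighbourhood on which $e^{-\varepsilon u}$ is integrable for some $\varepsilon>0$.
\smallskip

If $\tM$ is neither flat nor irreducible, then Kourganoff's theorem \cite{Kou} gives an isometry $\tM=V\times N$, with $V$ Euclidean and $N$ irreducible and non-flat. Let $A$ be the identity component of the closure of the image of $\pi$ in the group of homotheties of $N$. Then $A$ is abelian and acts by isometries. The elements of $\pi$ whose image lies in $A$ form a cocompact lattice $\Gamma_0$ of $V\times A$, where $V$ acts by translations; see \cite[\S4]{Kou} and \cite[\S2]{Fla}. The group
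\begin{equation}\label{torus}
K:=(V\times A)/\Gamma_0
\end{equation}
is therefore a compact torus, in which $V$ is dense.
\smallskip

Lastly, let $\Omega$ be an open convex set containing no line. Its group of affine automorphisms acts properly. If $\Omega$ is a cone, the group of projective automorphisms of $\mathbb P(\Omega)$ acts properly as well. If a discrete group of affine maps acts cocompactly on $\Omega$, then $\Omega$ is a cone, by Vey's theorem \cite{Vey}.

\begin{proof}[Proof of Theorem \ref{main}]
The closed form $\kappa$ descends to $M$, where it is the curvature of $K_M$ twisted by a flat line bundle. Let $r$ be its maximal rank. If $r=n$, then $M$ is Moishezon \cite{Siu}. It then satisfies the $\partial\bar\partial$-lemma, and $\theta$ is exact by Vaisman's argument \cite{Vai}. Hence $d:=n-r\geq1$. If $r=0$, then $\tM$ is flat. By Fried's theorem \cite{Fri}, it covers $\C^n\setminus\{0\}$ with linear holonomy, and the Euler field puts us in Case 1 below. We now assume $1\leq r<n$.
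\smallskip

Let $U$ be the open set where $\kappa$ has rank $r$; by analyticity, it has full measure. On $U$, the nullity $\cN=\ker\kappa$ is integrable, and its leaves are flat and totally geodesic. As in \cite{WZ}, we consider the tensor $\Theta_T(Y)=-(\nabla_YT)^\perp$, for $T\in\cN$ and $Y\in\cN^\perp$. It satisfies $\Theta_{JT}=J\Theta_T$.

Fix $x\in U$ and $T\in\cN_x$, and write $\Theta=\Theta_T=\Theta_1+\Theta_2$, with $\Theta_1$ complex linear and $\Theta_2$ antilinear. Jacobi fields along the geodesics of a leaf are affine. Hence, in a parallel frame, the linear holonomy of the foliation from $x$ to $\exp(zT)$ is $1-z\Theta$, for small $z\in\C$. As $\kappa$ is invariant under holonomy, its value at $\exp(zT)$ is $\kappa_x(P\cdot,P\cdot)$, where $P=(1-z\Theta)^{-1}$. This form is of type $(1,1)$, which, at first order in $z$, means that $\Theta_2$ is symmetric with respect to $\kappa_x(\cdot,J\cdot)$.

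For an endomorphism $Q$ of $\cN_x^\perp$, put $\|Q\|^2=\frac12\sum_i\kappa_x(Qe_i,JQe_i)$, where $(e_i)$ is a real orthonormal basis. The trace $S$ of $\kappa$ at $\exp(zT)$ is $\|P_1\|^2-\|P_2\|^2$, where $P_1,P_2$ are the linear and antilinear parts of $P$:
\[
P_1=1+z\Theta_1+z^2\Theta_1^2+|z|^2\Theta_2^2+O(|z|^3),\qquad P_2=z\Theta_2+O(|z|^2).
\]
By the symmetry of $\Theta_2$ we have $\langle1,\Theta_2^2\rangle=\|\Theta_2\|^2$, so that, for some $a\in\C$,
\begin{equation}\label{expansion}
S=\|1+z\Theta_1\|^2+|z|^2\|\Theta_2\|^2+{\rm Re}(az^2)+O(|z|^3).
\end{equation}
By the Cauchy--Schwarz inequality, $\log S$ is psh along the leaves. Moreover, $S$ is harmonic along the leaves only if $\Theta=0$, and $\log S$ is harmonic along the leaves only if each $\Theta_T$ is a complex multiple of the identity.
\smallskip

For a function $f$, the form $dd^cf\wedge\kappa^r\wedge\omega^{d-1}$ vanishes outside $U$, and on $U$ it is a positive multiple of the Laplacian of $f$ along the leaves. Note that $\gamma^*S=\chi(\gamma)^{-1}S$.

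Suppose $d\geq2$. Then $f=S^{d-1}$ is smooth, and $d^cf\wedge\kappa^r\wedge\omega^{d-1}$ descends to $M$. By Stokes' formula, $f$ is harmonic along the leaves. So is $S$, and $\Theta=0$.

Suppose $d=1$. We use the following remark.
\begin{enumerate}
\item[($*$)] {\it Let $Q\geq0$ be a smooth function on $\tM$ with $\gamma^*Q=\chi(\gamma)^kQ$. If $\log Q$ is finite and subharmonic along the leaves on an open subset of $U$ of full measure, then it is harmonic along the leaves there.}
\end{enumerate}
Indeed, $f=Qe^{-k\rho_0}$ is a function on $M$, and $dd^c\log(f+\varepsilon)\geq\frac f{f+\varepsilon}\,dd^c\log f$ where $f>0$. Thus
\[
0\geq\int_M\frac f{f+\varepsilon}\,\big(dd^c\log Q-k\,dd^c\rho_0\big)\wedge\kappa^{n-1}.
\]
Since $dd^c\rho_0$ is exact on $M$, the remark follows by letting $\varepsilon$ tend to $0$.

For $Q=S$, we get $\Theta_T=\lambda(T)\,{\rm Id}$, where $\lambda$ is a real-analytic complex linear form on $\cN$. Assume that $\lambda$ vanishes on no open set. On the set $\{\lambda\neq0\}$, which has full measure, define $E\in\cN$ by $\lambda(E)=-1$. Along a leaf, with affine coordinate $z$, the holonomy is proportional to $z-z_0$ for some $z_0$. Consequently $Z:=E^{1,0}=(z-z_0)\partial_z$, and $S$ is proportional to $|z-z_0|^{-2}$. We thus have
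\[
\nabla_YE=Y+\beta(Y)E ,
\]
for a complex valued $1$-form $\beta$ vanishing on $\cN$. The component in $\cN^\perp$ of the identity $R(Y,JY)E=0$ shows that $\beta$ is complex linear, so $Z$ is holomorphic. The form $\alpha=\partial\log S$ satisfies $\alpha(Z)=-1$. Differentiating this identity and its conjugate, and using the symmetry of the Hessian of $\log S$, we get
\[
\nabla_{\bar Z}\alpha=0,\qquad \nabla_Z\alpha=-\alpha+\beta .
\]
Along a leaf, $\alpha$ is thus a holomorphic section of a flat unitary bundle. So $\log|\alpha|^2$ is subharmonic there, and it is harmonic only if $\beta$ is proportional to $\alpha$, that is, only if $\beta=0$. By ($*$), applied to $Q=|\partial S|^2$, we conclude that $\nabla E={\rm Id}$.

We have shown that, on some non-empty open set, either $\nabla E={\rm Id}$ with $\cN=\C E$, or $\Theta=0$.
\smallskip

\noindent{\bf Case 1}. In the first situation, $E$ extends to $\tM$. There is no non-zero parallel vector field, since it would span $\cN$ over $\C$, whereas $\lambda\neq0$. So $E$ is the only solution of $\nabla E={\rm Id}$, and it is $\pi$-invariant. It is then complete, and its flow consists of homotheties. A zero of $E$ would force the metric to be flat, so $E$ has no zero.

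Here, as in the flat case, $|E|^{-2}\omega$ descends to an lcK metric on $M$ which is conformal to $g$. Its Lee vector field is $-2E$, which is Killing for this metric. Its Lee form, being closed, is therefore parallel, and (i) holds.
\smallskip

\noindent{\bf Case 2}. In the second situation, $\cN$ is locally spanned by parallel vector fields, and these extend to $\tM$. Hence $\tM=V\times N$ with $V=\C^d$, and $\kappa$ is positive definite on a dense open subset of $N$. We prove in seven steps that (ii) holds.
\smallskip

\noindent{\it Step 1: the torus action.} Let $\fk=V\oplus\fa$ be the Lie algebra of the torus (\ref{torus}), let $\Lambda\subset\fk$ be its lattice, and put $s=\dim\fa$. We view $\fk$ as a space of commuting holomorphic Killing fields. The group $\pi$ acts linearly on $\fk$ and preserves $\Lambda$, $V$ and $\fa$. Let $\Pi$ be the kernel of this action, $\Gamma\subset{\rm GL}(\Lambda)$ its image, and $X=\tM/\Pi$. An element $\gamma$ acts on $V$ as $\chi(\gamma)^{1/2}$ times a unitary map. So $\chi$ factors through $\Gamma$, and
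\begin{equation}\label{det}
\big|\det\gamma|_\fa\big|=\chi(\gamma)^{-d}.
\end{equation}
In particular $s\geq1$. The manifold $X$ is K\"ahler, $K$ acts on it, and $M=X/\Gamma$.

Being dense in $K$, the space $V$ lies in no proper rational subspace of $\fk$. So $\Lambda\otimes\C$ is the sum of the conjugates of $V\otimes\C$ under ${\rm Aut}(\C)$, and the representation $\fk$ of $\Gamma$ is {\it semisimple}, over $\Q$ as well as over $\R$ and $\C$. We claim that
\begin{equation}\label{noconf}
\text{no invariant subspace $\fb\neq0$ of $\fa$ satisfies }\big|\det\gamma|_\fb\big|=\chi(\gamma)^{\frac12\dim\fb}\text{ for all }\gamma .
\end{equation}
For $\xi\in\fa$, the form $\iota_\xi\kappa$ is a constant multiple of the differential of the $K$-invariant function ${\rm div}(J\xi)$. Hence $\fa$ is $\kappa$-isotropic, and its orbits are totally real wherever $\kappa|_N>0$. If $\xi_1,\dots,\xi_k$ is a basis of $\fb$, the psh function $\log|\xi_1^{1,0}\wedge\dots\wedge\xi_k^{1,0}|^2$ has positive Laplacian at such points. The condition in (\ref{noconf}) would make it descend to $M$, where it would be constant. This proves the claim, which has three consequences.

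(a) $\fa\cap\Lambda=0$. Otherwise, there is an equivariant rational projection of $\fk$ onto the span of $\fa\cap\Lambda$. It is non-zero on $V$, and the image of $V$ contradicts (\ref{noconf}). Isotropy algebras of $K$ are rational and lie in $\fa$, so $K$ acts locally freely.

(b) $\omega$ vanishes on $\fa\times\fa$. Indeed, it is constant there and is multiplied by $\chi(\gamma)$ under $\gamma$. We then apply (\ref{noconf}) to an invariant complement of its kernel.

(c) There is a closed $\fk$-valued $1$-form $\vartheta$ on $X$ such that $\vartheta(\xi)=\xi$ for all $\xi\in\fk$. To see this, observe that the kernel of $\fk=H_1(K,\R)\to H_1(X,\R)$ is rational. It lies in $\fa$, because the differential of the projection $\tM\to V$ descends to $X$. It is thus zero by (a), and $\vartheta$ is obtained by averaging a suitable closed form over $K$.
\smallskip

Fix an inner product on $\fa$, with norm $|\cdot|_0$. Let $G_x$ be the inner product induced on $\fa$ by the K\"ahler metric at $x\in X$, and put
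\[
\rho=\frac1{s+2d}\,\log\det G,\qquad \|y\|_x^2=e^{-\rho(x)}\,G_x(y,y).
\]
By (b) and (\ref{psh}), $\rho$ is psh. By (\ref{det}), $\rho\circ\gamma=\rho+\log\chi(\gamma)$. So $\|\cdot\|$ is the norm given by the metric $e^{-\rho}\omega$, which descends to $M$ and is complete.

Fix a compact set $X_0$ with $\Gamma X_0=X$. If $\gamma X_0$ meets $\{\|\log G\|\leq k\}$, with $k\geq1$, then $\chi(\gamma)$ and the integer matrix $\gamma$ are bounded by $e^{Ck}$. Therefore
\begin{equation}\label{count}
\{\|\log G\|\leq k\}\text{ is covered by at most $e^{Ck}$ sets $\gamma X_0$, with }\chi(\gamma)\leq e^{Ck}.
\end{equation}
In particular, this set is compact.
\smallskip

\noindent{\it Step 2: convex domains.} For $y\in\fa$, let $\Phi_y$ be the time one flow of $Jy$. We write $x+y=\Phi_y(x)$, and denote by $\Omega_x\subset\fa$ the star-shaped open set of those $y$ for which this is defined. The point $\exp(y')(x+y)$ depends holomorphically on $x$ and on $y'+iy$, and $\exp(y')$ is an isometry. By (\ref{psh}), the functions
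\[
\log G_{x+y}(\zeta,\zeta),\qquad \rho(x+y),\qquad \log|D_x\Phi_y(v)|,\qquad \log{\rm Jac}_x\Phi_y
\]
are locally convex in $y$, for all non-zero $\zeta\in\fa$ and $v\in T_xX$. The same then holds for $G_{x+y}(\zeta,\zeta)$ and for $w(x,y):=\tr G_{x+y}$.

Suppose that $x$ stays in a compact set and that $|y|_0$ and $w(x,y)$ are bounded. Along the segment $[0,y]$, convexity bounds $w$ from above and $\rho$ from below. The corresponding path then has bounded length for the complete metric $e^{-\rho}\omega$. Consequently,
\begin{equation}\label{blowup}
w\text{ tends to $+\infty$ at the boundary of }\{(x,y):y\in\Omega_x\}\text{ in }X\times\fa .
\end{equation}
It follows, as for complete Hessian manifolds \cite{SY}, that {\it $\Omega_x$ is convex}. Indeed, for $y_0,y_1\in\Omega_x$, the set of $t\in[0,1]$ such that $t[y_0,y_1]\subset\Omega_x$ is open. It is closed by (\ref{blowup}), since $w$ is bounded on a triangle by its values at the vertices. As the flows commute, we also get $\Omega_{x+y}=\Omega_x-y$.

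The function $w$ is psh in $(x,y'+iy)$. By (\ref{blowup}), the domains $\{w<b\}$, $b\leq\infty$, are pseudoconvex over coordinate balls of $X$. For $\ell\in\fa^*$, put
\[
h^b_\ell(x)=\sup\{\ell(y):y\in\Omega_x,\ w(x,y)<b\}.
\]
By Kiselman's principle, $-h_\ell^b$ is psh or identically $-\infty$ on each connected open set where $\tr G<b$.
\smallskip

Let $\fn_x=\{\xi\in\fa:(\nabla_\zeta\xi)_x=0\text{ for all }\zeta\in\fa\}$. If $G$ is constant on a segment issued from $x$ in the direction $\xi$, then $\xi\in\fn_x$. This follows from $dd^c|\zeta|^2(\xi,J\xi)\geq c|\nabla_\xi\zeta|^2$ and $\nabla_\xi\zeta=\nabla_\zeta\xi$. For commuting Killing fields, the gradient of $G(\xi,\zeta)$ is $-2\nabla_\zeta\xi$. So $\xi$ belongs to $\fn_x$ if and only if $x$ is a critical point of all the functions $G(\xi,\zeta)$. We claim that
\begin{equation}\label{generic}
\fn_x=0\text{ for almost every }x .
\end{equation}
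If not, then by analyticity there is a smooth non-zero section $\xi(x)\in\fn_x$ near a point $x_0$ where $\kappa|_N>0$. Put $\xi_0=\xi(x_0)$. Expanding the identity $(dG)_x(\xi(x),\xi(x))=0$, we find that $d|\xi_0|^2$ vanishes to second order at $x_0$. Bochner's formula then gives $\kappa(\xi_0,J\xi_0)=0$ at $x_0$, a contradiction.
\smallskip

\noindent{\it Step 3: a growth estimate.} Call a $\Gamma$-invariant Borel function $D:X\to[0,\infty]$ {\it tame} if, for some $\varepsilon>0$, the function $e^{\varepsilon D}$ is integrable on $M$ and $D(x+y)\geq D(x)/10$ whenever $\|y\|_x\leq\varepsilon$. Put $\nu(x,y)=1+|y|_0+\|\log G_{x+y}\|$. If $D$ is tame, then for almost every $x$,
\begin{equation}\label{BC}
D(x+y)\leq C_x\,\nu(x,y)^2\qquad\text{for all }y\in\Omega_x .
\end{equation}
To prove this, let $Z_k$ be the set of pairs $(x,y)$ with $x\in X_0$, $y\in\Omega_x$, $\nu(x,y)\leq2k$ and $D(x+y)\geq k^2/10$. The map $\Phi_y$ is injective, and by convexity its Jacobian is at least $e^{-C|y|_0}$ on $X_0$. By (\ref{count}) and Fubini's theorem, the measure of $Z_k$ is at most $e^{Ck-ck^2}$. On the other hand, if $\nu(x,y)\leq k$ and $D(x+y)\geq k^2$, with $k$ large, the fibre of $Z_k$ over $x$ contains a ball of radius $e^{-Ck}$. The points $x\in X_0$ for which this occurs thus form a set of measure at most $e^{Ck-ck^2}$, and the Borel--Cantelli lemma gives (\ref{BC}).

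We apply this to
\[
B_x=\{y:\pm y\in\Omega_x,\ G_{x\pm y}\leq2G_x\},\qquad D_1(x)=\sup_{y\in B_x}\|y\|_x .
\]
If $y\in B_x$ and $\|y'\|_x$ is small, then $y/4\in B_{x+y'}$ by convexity. This gives the second condition for tameness. For the first, take a small ball of $X$, a constant $b>2\tr G$ on it, and a point $x_1$ of the ball with $\fn_{x_1}=0$. The convex set $\{w(x_1,\cdot)<b\}$ contains no line, as $G$ would be constant on the parallel line through $0$. So there is a basis $(\ell_i)$ of $\fa^*$ with $h^b_{\ell_i}(x_1)<\infty$. On the ball we have $D_1\leq C\sum_ih^b_{\ell_i}$, and Skoda's theorem applies. Thus $D_1$ is tame.
\smallskip

Let $x$ satisfy (\ref{BC}) for $D_1$. Let $\xi\in\fa$, and let $T\leq\infty$ be the time at which the ray $t\xi$ leaves $\Omega_x$. Assume that $G$ is unbounded along this ray. The logarithm of the largest eigenvalue of $G_{x+t\xi}$ is convex in $t$. For large integers $k$, it takes the value $k$ at a unique time $t_k$, and $t_k\leq Ck$. We claim that
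\begin{equation}\label{fast}
T<\infty\qquad\text{and}\qquad T-t_k\leq Ce^{-\varepsilon k}.
\end{equation}
Put $x_k=x+t_k\xi$ and $\delta_k=t_{k+1}-t_k$. For $|\zeta|_0=1$, the convex function $\log G(\zeta,\zeta)$ is at least $-Ck$ at $x_k$. Hence $\nu(x,t_k\xi)\leq Ck$ and $D_1(x_k)\leq Ck^2$.

The convex hull of $t_{k+1}\xi$ and a fixed small ball about $0$ contains the ball of radius $c\delta_k/k$ about $t_k\xi$. On this ball, $\log G(\zeta,\zeta)\leq k+1$. By convexity again, $B_{x_k}$ contains the ball of radius $c\delta_k/k^2$. This yields $\|\cdot\|_{x_k}\leq L\,|\cdot|_0$, with $L=Ck^4/\delta_k$. Taking determinants, we get $e^{2d\rho(x_k)}\leq L^{2s}$, whence
\[
e^k\leq e^{\rho(x_k)}L^2\leq L^{2+s/d}.
\]
So $\delta_k$ decays exponentially, and (\ref{fast}) follows.
\smallskip

\noindent{\it Step 4: the recession cone.} By (\ref{fast}), for almost every $x$, $G$ is bounded along every ray contained in $\Omega_x$. Being convex, it is non-increasing along these rays. By (\ref{generic}), almost every $\Omega_x$ then contains no line. The cone of linear forms bounded above on such an $\Omega_x$ has non-empty interior, and its polar is the recession cone of $\Omega_x$.

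For $\ell$ in a countable dense subset of $\fa^*$, the function $h^\infty_\ell$ is either infinite everywhere or finite almost everywhere. Hence almost all the $\Omega_x$ have the same recession cone $\cC$. This cone is closed, convex and $\Gamma$-invariant, and contains no line. Passing to the limit by means of (\ref{blowup}), we obtain
\begin{equation}\label{monotone}
\cC\subset\Omega_x\quad\text{and}\quad G_{x+\eta}\leq G_x\qquad\text{for {\it all} }x\in X,\ \eta\in\cC .
\end{equation}

We next show that {\it $\cC$ has non-empty interior}, adapting an idea of \cite{Vey}. Let $\fe$ be an invariant complement of the span of $\cC$, and put
\[
D_2(x)=\sup\{\|y\|_x:y\in\Omega_x\cap\fe\}.
\]
A linear form which is negative on $\cC\setminus\{0\}$ can be modified arbitrarily on $\fe$. So there are finitely many such forms $\ell_i$ with $\max_i\ell_i\geq|\cdot|_0$ on $\fe$, and each $h^\infty_{\ell_i}$ is finite almost everywhere. Locally, $D_2\leq C\sum_ih^\infty_{\ell_i}$. By Skoda's theorem and the convexity of $\Omega_x$, the function $D_2$ is tame.

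Suppose that $\fe$ contains some $\xi\neq0$, and take a generic $x$. As $\xi\notin\cC$, the ray $t\xi$ leaves $\Omega_x$ at a finite time $T$, and $G$ is unbounded along it by (\ref{blowup}). Each domain $\Omega_z$ contains a $\|\cdot\|_z$-ball of fixed radius, so $\|\xi\|_{x_k}\geq c/(T-t_k)$. Since $-t_k\xi\in\Omega_{x_k}$, we infer from (\ref{fast}) that $D_2(x_k)\geq ce^{\varepsilon k}$. This contradicts (\ref{BC}). Hence $\fe=0$.
\smallskip

\noindent{\it Step 5: $\rho$ decreases strictly along $\cC$.} We prove that
\begin{equation}\label{strict}
d\rho_x(J\eta)\leq-c\,\|\eta\|_x\qquad\text{for all }x\in X,\ \eta\in\cC .
\end{equation}
By (\ref{monotone}) and the compactness of $M$, it is enough to exclude $d\rho_x(J\eta)=0$ with $\eta\neq0$. If this occurs, $\rho$ is constant along the corresponding ray, by convexity. The $\Gamma$-invariant set
\[
\cC_0=\{\eta\in\cC\setminus\{0\}:\lim_{t\to\infty}\rho\circ\Phi_{t\eta}\not\equiv-\infty\}
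\]
is then non-empty.

Let $\eta\in\cC_0$. The above limit is psh, hence finite almost everywhere. Where it is finite, $G_{x+t\eta}$ decreases to a positive definite form, and the ray stays in a compact set by (\ref{count}). At a limit point $z$ of the ray, $G$ is constant in the direction $\eta$. So $\eta\in\fn_z$, and $z$ is a critical point of $|\eta|^2$. Thus, at almost every point, the psh function $f_\eta=\lim_{t\to\infty}|\eta|^2\circ\Phi_{t\eta}$ is equal to a positive critical value of $|\eta|^2$.

These values form a null set, by Sard's theorem. A psh function belongs to $W^{1,1}_{\rm loc}$, and the gradient of a $W^{1,1}_{\rm loc}$ function vanishes almost everywhere on the preimage of a null set. Therefore $f_\eta$ is a constant $q(\eta)>0$. We have $|\eta|^2\geq q(\eta)$ on $X$, and $q(\gamma\eta)=\chi(\gamma)q(\eta)$.

Now fix $x$, choose $\eta_0$ in the interior of $\cC$, and let $G_\infty=\lim G_{x+t\eta_0}$. Given $\eta\in\cC_0$ and $t'>0$, we have $t\eta_0-t'\eta\in\cC$ for large $t$. Hence $G_\infty(\eta,\eta)=q(\eta)$, by (\ref{monotone}). Consider the positive semi-definite quadratic forms on the span of $\cC_0$ which agree with $q$ on $\cC_0$. They form a non-empty compact convex set, preserved by the maps $Q\mapsto\chi(\gamma)^{-1}Q\circ\gamma$. Its barycentre is a non-zero form fixed by these maps, and an invariant complement of the kernel of this form contradicts (\ref{noconf}). This proves (\ref{strict}).
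\smallskip

\noindent{\it Step 6: $N$ is a tube domain.} For $\eta\in\cC$, we have $|\eta|=e^{\rho/2}\|\eta\|$, so (\ref{strict}) gives
\begin{equation}\label{length}
\int_0^\infty|\eta|_{x+t\eta}\,dt\leq Ce^{\rho(x)/2}.
\end{equation}
The integrand is non-increasing, hence tends to $0$. Since $\cC$ spans $\fa$, it follows from (\ref{monotone}) that $G_{x+t\eta}\to0$ whenever $\eta$ is interior to $\cC$. The convergence is locally uniform in $x$, by Dini's theorem.

The maps $\Phi_\eta$, $\eta\in\cC$, {\it do not increase lengths}. Indeed, $\mathcal L_{J\eta}^2\omega=dd^c|\eta|^2$, so that
\[
\Phi_{t\eta}^*\omega=\omega+t\,\mathcal L_{J\eta}\omega+dd^c\int_0^t(t-u)\,|\eta|^2\circ\Phi_{u\eta}\,du .
\]
By (\ref{monotone}), the mass of this positive form on a compact set is $O(t^2)$. If the convex function $\log|D\Phi_{t\eta}(v)|$ had positive derivative at $t=0$ for some $v$, this would hold on an open set of vectors, and the mass would grow exponentially. Hence $\mathcal L_{J\eta}\omega\leq0$, as claimed.

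For $\eta$ interior to $\cC$, define $\mu:X\to\fa^*$ by
\[
\mu(x)(\zeta)=-\int_0^\infty G_{x+t\eta}(\zeta,\eta)\,dt .
\]
By (\ref{length}), $|\mu(\zeta)|\leq C|\zeta|e^{\rho/2}$, and the integral converges locally uniformly. By Cartan's formula,
\[
\Phi_{t\eta}^*(\iota_\zeta\omega)-\iota_\zeta\omega=d\int_0^tG(\zeta,\eta)\circ\Phi_{u\eta}\,du ,
\]
and the first term tends to $0$ by the two preceding paragraphs. Thus $d\mu(\zeta)=\iota_\zeta\omega$, that is, $\mu$ is a moment map.

The maps $\mu$ given by two choices of $\eta$ differ by a constant, and both tend to $0$ along interior rays. So $\mu$ does not depend on $\eta$. It is therefore equivariant: $\mu(\gamma x)(\gamma\zeta)=\chi(\gamma)\mu(x)(\zeta)$. Clearly $\mu(\eta)<0$ for interior $\eta$, so $\mu(\eta)\leq0$ for all $\eta\in\cC$. For $\eta\neq0$ this inequality is strict, because $\mu(\eta)$ increases strictly along the flow of $J\eta$. Hence $\mu$ is a submersion from $X$ to the open convex cone
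\[
\cC^-=\{\ell\in\fa^*:\ell<0\text{ on }\cC\setminus\{0\}\},
\]
which contains no line.

The determinant of $\gamma$ on $\fa^*$, for the action just described, is $\pm\chi(\gamma)^{s+d}$. A bounded subset of ${\rm GL}(\fa^*)$ thus controls $\chi(\gamma)$ and $\gamma|_\fa$, hence also $\gamma\in{\rm GL}(\Lambda)$, and contains the images of only finitely many $\gamma$. So $\Gamma$ acts properly on $\cC^-$. As it acts cocompactly on $X$, the map $\mu$ is proper. It is therefore a fibre bundle over $\cC^-$, with compact fibres.

Let $\omega_N$ be the K\"ahler form of $N$, viewed on $X$, and recall that $\dim_\C N=r$. On a fibre of $\mu$, the kernel of $\omega_N$ is the tangent space to the $K$-orbits. If $\vartheta_1,\dots,\vartheta_{s+2d}$ are the components of the form $\vartheta$ of Step 1, the closed form
\[
\vartheta_1\wedge\dots\wedge\vartheta_{s+2d}\wedge\omega_N^{r-s}
\]
restricts to a volume form on each fibre. By Stokes' formula, all fibres have the same volume. The restriction depends only on the values of $\vartheta$ on $\fk$. Since $|\det\gamma|=1$ on $\fk$, each $\gamma$ multiplies this volume by $\chi(\gamma)^{r-s}$. We conclude that $r=s$.

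Take a generic $x$, and put $\Omega=\Omega_x$. The map $y'+iy\mapsto\exp(y')(x+y)$ induces a local biholomorphism from $\fa+i\Omega$ to $N$. The images of such maps are open, and either equal or disjoint, so it is onto. It is also injective. Indeed, $\mu(x+y)$ is the differential of a strictly convex function on $\Omega$, so it determines $y$. Moreover, if $\exp(y')$ fixes a point of $N$, it fixes all of $N$, and $y'=0$ by (a). Thus
\[
\tM=V\times(\fa+i\Omega).
\]
The group $\pi$ normalizes $\fk$, so it acts by affine maps. The subgroup $\Pi$ acts on $\Omega$ by translations, hence trivially, as $\Omega$ contains no line. It follows that $\Pi$ is the lattice $\Lambda$ of real translations, and that $\Gamma$ acts properly and cocompactly on $\Omega$. By Vey's theorem, $\Omega$ is a cone. We take its apex as the origin, so that $\Gamma$ acts linearly on it.
\smallskip

\noindent{\it Step 7: the number field.} If $Q\in{\rm End}(\fa)$ commutes with $\Gamma$, the vector field $y\mapsto Qy$ on $\Omega$ is $\Gamma$-invariant, hence complete. So $\exp Q$ preserves $\Omega$. The commutant of $\Gamma$ is a semisimple algebra. Were it not a product of copies of $\R$, it would contain an idempotent $e\neq0$ and an element $j=je$ with $j^2=-e$. The exponentials of the multiples of $j$ and $e$ would then produce a line in $\Omega$. Consequently $\fa=\bigoplus\fa_i$, where the $\fa_i$ are absolutely irreducible and pairwise non-isomorphic, and $\Omega$ is a product of cones $\Omega_i\subset\fa_i$. By (\ref{noconf}), $\fa_i\otimes\C$ does not occur in $V\otimes\C$. It thus has multiplicity one in $\Lambda\otimes\C$.

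We show that each $\fa_i$ is a line. Suppose $\dim\fa_1>1$. The group $\Gamma$ acts cocompactly on $\prod\mathbb P(\Omega_i)$, and $\mathbb P(\Omega_1)$ is not compact. So there is a sequence $\gamma_k$ which is unbounded in ${\rm PGL}(\fa_1)$ and bounded in ${\rm PGL}(\fa_i)$ for $i\neq1$. It is of course bounded in ${\rm PGL}(V)$.

By Step 1, $\fa_1\otimes\C=\sigma(W)$ for some $\sigma\in{\rm Aut}(\C)$ and some irreducible subspace $W$ of $V^{1,0}$ or $V^{0,1}$. The metric of $V$ puts $W$ and $\overline W$ in duality, up to a character. The same then holds for $\sigma(W)$ and $\sigma(\overline W)$. By multiplicity one, $\sigma(\overline W)$ is isomorphic to a constituent of $\Lambda\otimes\C$ other than $\fa_1\otimes\C$. So $\gamma_k$ is bounded in ${\rm PGL}(\sigma(\overline W))$, hence in ${\rm PGL}(\fa_1)$, a contradiction.

Thus $\Omega=\R_{>0}^s$, and $\Gamma$ acts on it cocompactly through positive characters $\sigma_1,\dots,\sigma_s$. The space $V$ contains no non-zero invariant rational subspace, since the determinant of $\gamma$ on it would have modulus $1$. So each constituent of $\Lambda\otimes\C$ is a Galois conjugate of some $\sigma_i$. It follows that $\Gamma$ is abelian, and that $\Lambda\otimes\C$ is a sum of {\it distinct} characters $\sigma_1,\dots,\sigma_s,\tau_1,\bar\tau_1,\dots,\tau_d,\bar\tau_d$, with
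\[
|\tau_j|^2=\chi=(\sigma_1\cdots\sigma_s)^{-1/d}.
\]

We now prove that $d=1$. For Oeljeklaus--Toma manifolds this is the theorem of Deaconu and Vuletescu \cite{DV}; here is a direct argument. If $d\geq2$, apply to the relation $\tau_1\bar\tau_1=\tau_2\bar\tau_2$ an automorphism of $\C$ which sends $\tau_1$ to one of the $\sigma_i$, say $\sigma_1$. We get $\sigma_1\psi_1=\psi_2\psi_3$, where the $\psi_j$ are characters of the list, different from $\sigma_1$. Choose a sequence in $\Gamma$ along which $\sigma_1\to\infty$, while $\log\sigma_i$ stays bounded for $i\neq1$. Along this sequence, $\psi_2\psi_3$ is bounded, whereas $|\sigma_1\psi_1|\geq c\,\sigma_1^{1-1/(2d)}\to\infty$. This is absurd.

Since $d=1$ and $V$ is dense in $K$, the characters form a single Galois orbit. So $\Lambda\otimes\Q$ is a line over a number field $F$ with $s$ real places and one complex place, and $\Gamma$ is a subgroup of rank $s$, hence of finite index, in $U_F$. We identify $\Lambda\otimes\Q$ with $F$ by means of a vector whose projection to $\fa$ lies in $\Omega$, chosen so that $\mathcal O_F\subset\Lambda$.

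Choose an element of $\pi$ with linear part $u\neq1$. After conjugation by a translation in $\fk$, we may assume that it is linear. Taking commutators with it, we see that the translation parts of all elements of $\pi$ lie in $(u-1)^{-1}\Lambda$. Thus $\pi$ has finite index in $(u-1)^{-1}\Lambda\rtimes\Gamma$. It then contains $\mathcal O_F\rtimes U$ with finite index, for some subgroup $U$ of finite index in $\Gamma$. This proves (ii).
\smallskip

It remains to establish the converse. On $\C\times\HH^s$, with coordinates $z$ and $w_j=x_j+iy_j$, consider the potential of \cite{OT}:
\[
|z|^2+\frac1{y_1\cdots y_s}=|z|^2+\int_{\R_{>0}^s}\big|e^{i\langle m,w\rangle/2}\big|^2\,dm .
\]
The group $F\rtimes U_F$ acts by homotheties of the corresponding K\"ahler metric. The right-hand side shows that this metric is induced by a holomorphic immersion into $\C\oplus L^2(\R_{>0}^s)$. So it is real-analytic, with non-positive bisectional curvature.

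Now let $M$ be Vaisman. Up to a constant factor, $\omega=i\partial\bar\partial\varphi$ with $\varphi=e^{\rho_0}$. The Lee vector field $\xi$ and $J\xi$ are commuting holomorphic Killing fields of $M$, and they generate a dense subgroup of a torus of automorphisms. By analytic approximation and averaging over this torus, we may add to $\rho_0$ a $C^2$-small invariant function on $M$ so that $\rho_0$ becomes real-analytic. Then $\varphi$ is still strictly psh, homogeneous under $\xi$ and invariant under $J\xi$.

In suitable local coordinates, $\varphi=|z|^2e^{\psi(w)}$, where $\psi$ is a potential of a transverse K\"ahler metric defined on $M$. Let $R'$ and $|\cdot|'$ denote the curvature and norm of this transverse metric. For $k>0$, the curvature of $i\partial\bar\partial\varphi^k$ has $z\partial_z$ in its nullity. On horizontal vectors, it is given by
\[
R(v,\bar v,v_1,\bar v_1)=\varphi^k\Big(k\,R'(v,\bar v,v_1,\bar v_1)-k^2\big(|v|'^2\,|v_1|'^2+|\langle v,v_1\rangle'|^2\big)\Big).
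\]
Since $M$ is compact, this is non-positive for large $k$. The form $\varphi^{-k}\,i\partial\bar\partial\varphi^k$ is then the required metric.
\end{proof}

\end{document}
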